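\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Complex}{{\mathbb C}}
\newcommand{\Integral}{{\mathbb Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Sop}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\PB}{\mathrm{PB}}

\title[Witt classes and phases of quantum invariants]{On Witt classes and phases of Reshetikhin--Turaev invariants}
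\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M20; Secondary 57K16, 57K31}
\keywords{Witt group, Drinfeld center, Reshetikhin--Turaev invariant, Torelli group}

\begin{document}

\begin{abstract}
Higher central charges are phases of quantum invariants of lens spaces.
They obstruct a modular category from being a Drinfeld center,
but they are not the only obstructions.
This paper shows that the phases of the Reshetikhin--Turaev invariants
of all closed $3$--manifolds determine the Witt class of a unitary modular category.
In particular, a category with nonnegative invariants is a Drinfeld center.
The phases on integral homology spheres determine the Witt class up to a pointed class.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CC$ be a unitary modular category.
For a connected closed oriented $3$--manifold $M$,
write $\tau_\CC(M)\in\Complex$ for the Reshetikhin--Turaev invariant,
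normalized by $\tau_\CC(S^3)=1$.

Two modular categories $\CC_1$ and $\CC_2$ are \emph{Witt equivalent}
if $\CC_1\boxtimes\CC_2^{\mathrm{rev}}$ is braided equivalent to
the Drinfeld center of a fusion category.
Here $\mathrm{rev}$ stands for the reversed braiding.
The equivalence classes form the Witt group of
Davydov, M\"uger, Nikshych, and Ostrik \cite{DMNO}.
Its trivial class consists of the Drinfeld centers.
In physical terms, these are the theories that admit a topological boundary condition.

The classical numerical obstruction to Witt triviality is the central charge.
Ng, Schopieray, and Wang introduced higher central charges,
which give further obstructions \cite{NSW}; see also \cite{NRWZ}.
Kaidi, Komargodski, Ohmori, Seifnashri, and Shao
interpreted these numbers as phases of invariants of lens spaces \cite{KKOSS}.
They showed that suitable phases decide Witt triviality when $\CC$ is \emph{pointed},
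that is, when all its simple objects are invertible.
For general $\CC$, the conditions they obtained are only necessary.

This leaves the question whether phases of $3$--manifold invariants
detect every nontrivial Witt class.
We answer it affirmatively.
Let us say that $\CC_1$ and $\CC_2$ are \emph{in phase} on $M$ if
$$\tau_{\CC_1}(M)\cdot\overline{\tau_{\CC_2}(M)}\geq0.$$
This means that the two invariants have the same argument, unless one of them vanishes.
Nothing is assumed about their absolute values.

\begin{theorem}\label{main_phase}
Let $\CC_1$ and $\CC_2$ be unitary modular categories.
\begin{enumerate}
\item
If they are in phase on every connected closed oriented $3$--manifold,
then they are Witt equivalent.
In particular, a unitary modular category whose invariants are all nonnegative
is a Drinfeld center.
\item
If they are in phase on every integral homology sphere,
then $\CC_1$ is Witt equivalent to $\CC_2\boxtimes\PP$
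for some pointed modular category $\PP$.
\end{enumerate}
\end{theorem}

It follows that the phases of $\tau_\CC$ on integral homology spheres
are dense in the unit circle,
whenever the Witt class of $\CC$ has infinite order (Corollary \ref{dense}).
The theorem has no converse, since a Drinfeld center may have nonreal invariants.
The pointed factor in the second statement cannot be dropped.
In the first statement, it is not enough to test all lens spaces,
even together with all mapping tori of periodic surface automorphisms.
Section \ref{Sec-examples} gives an example for each of these three points.

We derive Theorem \ref{main_phase} from a statement about quantum representations.
Let $V_g$ be the Hilbert space that $\CC$ assigns to the closed surface of genus $g$,
and let $v_g\in V_g$ be the vector of the empty handlebody.

\begin{theorem}\label{main_fixed}
Let $\CC$ be a unitary modular category.
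\begin{enumerate}
\item
Suppose that for every $g\geq1$, the extended mapping class group fixes
some vector of $V_g$ not orthogonal to $v_g$.
Then $\CC$ is a Drinfeld center.
\item
Suppose that for every $g\geq1$, the Torelli group fixes
some vector of $V_g$ not orthogonal to $v_g$.
Then $\CC$ is Witt equivalent to a pointed modular category.
\end{enumerate}
\end{theorem}

It is well known that a topological boundary condition gives
a fixed vector in every genus; see for instance \cite{KLR,KKOSS}.
For pointed categories, the opposite direction belongs to
the invariant theory of self-dual codes \cite{NRS}.
In the physics literature,
the average of $v_g$ over the mapping class group is argued to be
a combination of boundary states, by passing to large genus \cite{DS,Barbar}.
That is the closest precedent we know for the first statement.

To prove Theorem \ref{main_fixed}, we gather the coinvariants of all genera
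into one commutative algebra in $\CC$, of infinite length.
A simple quotient of this algebra has finite length,
by a Nullstellensatz proved in the appendix.
Passing to its local modules preserves the Witt class.
The remaining mapping class relations then produce a Tannakian subcategory,
whose removal leaves a trivial or a pointed category.

Sections \ref{Sec-witt} and \ref{Sec-rt} collect what we need about
commutative algebras and about Reshetikhin--Turaev theory.
Theorem \ref{main_fixed} is proved in Section \ref{Sec-condensation},
and Theorem \ref{main_phase} in Section \ref{Sec-averaging}.
The examples are in Section \ref{Sec-examples},
and the Nullstellensatz is in Appendix \ref{Sec-simple}.

\section{Commutative algebras}\label{Sec-witt}

All categories are $\Complex$--linear, and we suppress associativity constraints.
In a ribbon fusion category, $\Irr$ denotes a set of representatives of the simple objects.
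We write $d_X$ for the dimension, $\theta_X$ for the twist,
$c_{X,Y}$ for the braiding, and
$$\mu_{X,Y}=c_{Y,X}\,c_{X,Y}$$
for the monodromy. The duality morphisms are
$$\ev_X\colon X^*\otimes X\to\one,\qquad
\coev_X\colon\one\to X\otimes X^*,\qquad
\coev'_X\colon\one\to X^*\otimes X.$$
The framed pure braid group $\PB_n$ acts on every tensor product of $n$ objects.
We denote its commutator subgroup by $\PB'_n$.

Let $B$ be a commutative algebra in a unitary modular category $\CC$,
with multiplication $m$.
We call $B$ \emph{condensable} if $\Hom(\one,B)=\Complex$, if $\theta_B=\id$,
and if the pairing $B\otimes B\to B\to\one$ is nondegenerate.
The last arrow is the projection onto the unit summand.

A right $B$--module $W$ with action $r_W$
is also a left module, with action $r_W\,c_{B,W}$.
This defines the tensor product $\otimes_B$ on the category $\CC_B$ of right modules.
The free module functor
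$$F\colon\CC\to\CC_B,\qquad F(X)=X\otimes B,$$
is monoidal, through the identification $F(X)\otimes_BW=X\otimes W$.
Every simple module is a quotient of $F(X)$ for some $X\in\Irr(\CC)$.
A module $W$ is \emph{local} if $r_W\,\mu_{W,B}=r_W$.
When $\theta_B=\id$, this holds for every module with $\theta_W=\id$,
by naturality of the twist.

\begin{lemma}\label{local_modules}
Let $B$ be a condensable algebra in $\CC$.
\begin{enumerate}
\item
The category $\CC_B$ is a spherical fusion category,
and $F$ preserves the pivotal structure.
A module $W$ has dimension $d_W/d_B$ in $\CC_B$.
\item
The local modules form a modular category $\CC_B^0$.
Its braiding is induced by $c$, and its twist is the twist of the underlying objects.
\item
The categories $\CC$ and $\CC_B^0$ are Witt equivalent.
\end{enumerate}
\end{lemma}

The first two statements are due to Kirillov and Ostrik \cite[Sections 1, 3, and 4]{KO}.
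For the third, see \cite[Sections 3 and 5]{DMNO}.

\begin{lemma}\label{braid_descends}
Let $p_i\colon F(X_i)\to W_i$ be module morphisms with local targets, for $i=1,\dots,n$.
Put $p=p_1\otimes_B\cdots\otimes_Bp_n$.
Then $p\,F(\beta)=\beta\,p$ for every $\beta\in\PB_n$,
where $\beta$ acts in $\CC$ on the left-hand side and in $\CC_B^0$ on the right-hand side.
\end{lemma}

\begin{proof}
Both sides are module morphisms out of $F(X_1\otimes\cdots\otimes X_n)$,
so it is enough to compare them on $X_1\otimes\cdots\otimes X_n$.
There, $p$ is the tensor product in $\CC$ of the restrictions $X_i\to W_i$,
followed by the quotient morphism onto $W_1\otimes_B\cdots\otimes_BW_n$.
The first of these commutes with $\beta$ by naturality.
The second does so by Lemma \ref{local_modules}(2).
\end{proof}

Two objects \emph{centralize} each other if their monodromy is the identity.
The objects centralizing a fusion subcategory $\TT$ form a fusion subcategory $\TT'$.

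\begin{lemma}\label{tannakian}
Let $\LL$ be a modular category with positive dimensions,
and let $\TT\subset\LL$ be a fusion subcategory with trivial twist.
Then there is a modular category $\PP$ with positive dimensions,
Witt equivalent to $\LL$, and a ribbon functor $\TT'\to\PP$
whose values contain every simple object of $\PP$ as a summand.
If $\TT'=\TT$, then $\PP$ is the category of vector spaces.
\end{lemma}

Here $\TT$ is Tannakian, and $\TT''=\TT$ by \cite{Mueger}.
The category $\PP$ is the modularization of $\TT'$ \cite{Bruguieres}.
It is also the category of local modules in $\LL$ over the regular algebra of $\TT$,
which gives the Witt equivalence \cite[Sections 3 and 5]{DMNO}.

\begin{lemma}\label{pointed_criterion}
Let $\PP$ be a modular category with positive dimensions.
If $\PB'_4$ acts trivially on every tensor product of four simple objects,
then $\PP$ is pointed.
\end{lemma}

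\begin{proof}
Let $X,Y,Z$ be simple.
By assumption, the operators $\mu_{X,Y}\otimes\id_{Y^*}\otimes\id_Z$ and
$\id_X\otimes\mu_{Y\otimes Y^*,Z}$ commute.
Take the partial trace over $Z$, and sum over $Z$ with weights $d_Z$.
By the killing property \cite[Section 3.1]{BK},
this turns $\mu_{Y\otimes Y^*,Z}$ into $\dim\PP$ times
the projection of $Y\otimes Y^*$ onto its unit summand.
Hence $\mu_{X,Y}\otimes\id_{Y^*}$ preserves the image of $\id_X\otimes\coev_Y$.
Since $X$ is simple, there is a scalar $s$ with
$$(\mu_{X,Y}\otimes\id_{Y^*})(\id_X\otimes\coev_Y)=s\cdot\id_X\otimes\coev_Y.$$
By duality, $\mu_{X,Y}=s\cdot\id$.
The scalar $s$ is a ratio of twists, so $|s|=1$.
The orthogonality relations of the $S$--matrix now give
$$\dim\PP=\sum_Y\left|\mathrm{tr}(\mu_{X,Y})\right|^2=d_X^2\cdot\dim\PP.$$
So $d_X=1$, and $X$ is invertible.
\end{proof}

\section{Reshetikhin--Turaev invariants}\label{Sec-rt}

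In this section and the next, $\CC$ is a fixed unitary modular category.
All $3$--manifolds are connected, closed, and oriented.

\subsection{Surgery formula}
Put
$$D=\Big(\sum_{X\in\Irr}d_X^2\Big)^{1/2},\qquad
\kappa=\frac1D\sum_{X\in\Irr}d_X^2\,\theta_X.$$
The number $\kappa$ is a root of unity, and so is each $\theta_X$.
If $M$ is obtained by surgery on a framed link $K\subset S^3$
with $n$ components and signature $\sigma$, then
\begin{equation}\label{surgery}
\tau_\CC(M)=\kappa^{-\sigma}D^{-n}\langle K\rangle,
\end{equation}
where $\langle K\rangle$ is the value of $K$ with each component colored by $\sum_Xd_XX$.

\begin{lemma}\label{rt_property}
The invariant $\tau_\CC(M)$ is multiplicative under connected sums of manifolds
and under Deligne products of categories. Moreover,
$$\tau_{\CC^{\mathrm{rev}}}(M)=\tau_\CC(-M)=\overline{\tau_\CC(M)}.$$
\end{lemma}

These properties follow from (\ref{surgery}) and unitarity; see \cite[Chapter II]{Turaev}.

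\subsection{The handle object}

\begin{notation}\label{handle}\
\begin{enumerate}
\item
Put $L=\bigoplus_{X\in\Irr}X^*\otimes X$, with inclusions $\iota_X\colon X^*\otimes X\to L$.
\item
Put $v=\iota_{\one}\colon\one\to L$, and
$$\Lambda=\frac1D\sum_{Y\in\Irr}d_Y\,\iota_Y\,\coev'_Y\colon\one\to L.$$
\item
Define $\varepsilon\colon L\to\one$ and $\Delta\colon L\to L\otimes L$ by
$$\varepsilon\,\iota_X=\ev_X,\qquad
\Delta\,\iota_X=(\iota_X\otimes\iota_X)(\id_{X^*}\otimes\coev_X\otimes\id_X).$$
\item
The group $\PB_{2g}$ acts on $L^{\otimes g}$, through its action on the summands
$X_1^*\otimes X_1\otimes\cdots\otimes X_g^*\otimes X_g$.
Let $\Omega$ be the automorphism of $L\otimes L$
given by the monodromy of the two middle strands. Put
$$\Sop=(\varepsilon\otimes\id_L)\,\Omega\,(\id_L\otimes\Lambda)\colon L\to L.$$
\item
Put $V_g=\Hom(\one,L^{\otimes g})$ and $v_g=v^{\otimes g}\in V_g$.
\end{enumerate}
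\end{notation}

We shall use the identities
\begin{equation}\label{S_identities}
\Sop\,v=\Lambda,\qquad(\id_L\otimes\Sop)\,\Delta=\Omega\,(\id_L\otimes\Lambda).
\end{equation}
The first holds because the unit has trivial monodromy with every object.
For the second, restrict to $X^*\otimes X$,
and cancel the morphism $\coev_X$ in $\Delta$ against the morphism $\ev_X$ in $\Sop$.

\subsection{Mapping class groups}
Let $\Sigma_g$ be obtained from a disk with $2g$ holes in a row,
by joining the holes $2i-1$ and $2i$ with a tube for each $i$.
Framed pure braids of the holes define mapping classes of $\Sigma_g$.
They are products of Dehn twists along curves
whose homology classes lie in the span of the boundaries of the holes.
This span is isotropic, so the twists commute on homology.
Therefore $\PB'_{2g}$ maps into the Torelli group.

The \emph{extended mapping class group} is the central extension of
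$\mathrm{Mod}(\Sigma_g)$ by $\Integral$ defined by the Maslov index.
It is pulled back from an extension of $\mathrm{Sp}(2g,\Integral)$.
Hence the Torelli group, lifted with weight zero, is a normal subgroup of it.
In Reshetikhin--Turaev theory, the extended mapping class group acts on $L^{\otimes g}$,
and thus on $V_g$.
Let
$$I_g\ \trianglelefteq\ G_g\ \subset\ \mathrm{Aut}(L^{\otimes g})$$
be the images of the Torelli group and of the whole group.

\begin{lemma}\label{tqft}\
\begin{enumerate}
\item
The central subgroup $\Integral$ acts by powers of $\kappa$.
The action of $G_g$ on $V_g$ preserves a positive definite Hermitian form.
\item
The group $G_g$ contains $\Sop$ applied to any tensor factor,
and $c_{L,L}$ applied to any two adjacent factors.
Each $\beta\in\PB_{2g}$ acts on $L^{\otimes g}$ as some lift of its mapping class does.
\item
If $h\in G_g$, then $\id_{L^{\otimes a}}\otimes h\otimes\id_{L^{\otimes b}}\in G_{a+g+b}$.
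The same holds for the groups $I_g$.
\item
For each $h\in G_g$, there are a $3$--manifold $M$ and an integer $k$ such that
$$\varepsilon^{\otimes g}\,h\,v_g=\kappa^k\cdot\tau_\CC(M).$$
If $h\in I_g$, one can take $k=0$ and $M$ an integral homology sphere.
\end{enumerate}
\end{lemma}

These are standard properties of the theory.
See \cite[Chapter IV]{Turaev} for the construction, the anomaly, and unitarity,
and \cite{GM} for the central extension.
See \cite{Lyubashenko,DGGPR} for the action on $L^{\otimes g}$.
In the last statement, $M$ comes from regluing the standard Heegaard splitting of $S^3$
by a mapping class underlying $h$.
The two handlebodies are represented by $v_g$ and $\varepsilon^{\otimes g}$.

\section{Condensation}\label{Sec-condensation}

We prove the two statements of Theorem \ref{main_fixed} together.
Put $K_g=G_g$ in the first case, and $K_g=I_g$ in the second.
The hypothesis is that $v_g$ has nonzero orthogonal projection
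to the $K_g$--fixed subspace of $V_g$, for every $g\geq1$.

Let $H_g$ be the subgroup of $G_g$ generated by $K_g$ and by the stabilizer of $v_g$.
That stabilizer contains the action of $\PB_{2g}$ and the braidings of adjacent factors.
By Lemma \ref{tqft}(3), tensoring with identities of $L$
carries $H_g$ into the corresponding group of higher genus.

\begin{lemma}\label{functional}
For each $g\geq1$, there is a morphism $w_g\colon L^{\otimes g}\to\one$
such that $w_gv_g\neq0$ and $w_gh=w_g$ for all $h\in H_g$.
\end{lemma}

\begin{proof}
Let $x\neq0$ be the projection of $v_g$ to the $K_g$--fixed subspace.
Since $K_g$ is normal in $G_g$, this projection commutes with $G_g$.
So $x$ is fixed by the stabilizer of $v_g$, and hence by $H_g$.
The inner product with $x$ is an $H_g$--invariant functional on $V_g$,
taking the value $\|x\|^2$ on $v_g$.
As $\CC$ is semisimple, $V_g^*=\Hom(L^{\otimes g},\one)$.
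\end{proof}

For a morphism $\chi\colon L\to B$ to an algebra,
let $\chi_g\colon L^{\otimes g}\to B$ be $\chi^{\otimes g}$ followed by multiplication.
In particular, $\chi_0$ is the unit.

\begin{lemma}\label{algebra}
There are a condensable algebra $B$ in $\CC$ and a morphism $\phi\colon L\to B$
with the following properties.
\begin{enumerate}
\item The morphism $\phi\,v$ is the unit of $B$.
\item For all $g\geq1$ and $h\in H_g$, we have $\phi_gh=\phi_g$.
\item For all large $g$, the morphism $\phi_g$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
We temporarily allow infinite direct sums of objects of $\CC$.
Let $J_g\subset L^{\otimes g}$ be the sum of the images of $h-\id$ for $h\in H_g$,
and put $J_0=0$.
Then $\bigoplus_gJ_g$ is a two-sided ideal of the tensor algebra of $L$.
The quotient
$$R=\bigoplus_{g\geq0}L^{\otimes g}/J_g$$
is commutative, because the braiding of $L^{\otimes a}$ with $L^{\otimes b}$ lies in $H_{a+b}$.

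Regard $v$ as an element of degree one in the graded ring $\Hom(\one,R)$.
It is not nilpotent, since $w_g$ vanishes on $J_g$ but not on $v_g$.
Hence $1-v$ is not invertible in this ring.
The functor $\Hom(\one,-)$ is exact, so $(1-v)R$ is a proper ideal of $R$.
By Zorn's lemma, it lies in a maximal ideal.
Let $B$ be the quotient by that maximal ideal,
and let $\phi\colon L\to B$ be the induced morphism.
The first two properties hold by construction.

By Theorem \ref{nullstellensatz}, the algebra $B$ has finite length,
satisfies $\Hom(\one,B)=\Complex$, and has a nondegenerate pairing.
The images of the $\phi_g$ span $B$.
They increase with $g$, since $\phi_{g+1}(\id\otimes v)=\phi_g$.
This proves the third property.
Finally, the twist of $L^{\otimes g}$ is given by a framed pure braid, so
$$\theta_B\,\phi_g=\phi_g\,\theta_{L^{\otimes g}}=\phi_g.$$
Taking $g$ large, we get $\theta_B=\id$.
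\end{proof}

We fix $B$ and $\phi$ from now on, and write $\LL=\CC_B^0$.

\begin{notation}\label{endomorphisms}
For $\chi\colon L\to B$ and $X\in\Irr(\CC)$,
let $e^\chi_X$ be the module endomorphism of $F(X)$ whose restriction to $X$ is
$$(\id_X\otimes\chi\,\iota_X)(\coev_X\otimes\id_X)\colon X\to X\otimes B.$$
We abbreviate $e^\phi_X$ as $e_X$, and denote its image by $N_X$.
We also put $\psi=\phi\,\Sop$.
\end{notation}

\begin{lemma}\label{bending}
Let $\chi\colon L\to B$ be a morphism, let $X_1,\dots,X_n\in\Irr(\CC)$, and let $g\geq0$.
Put $U=X_1\otimes\cdots\otimes X_n$, and
$$u=\left(e^\chi_{X_1}\otimes_B\cdots\otimes_Be^\chi_{X_n}\right)(\id_U\otimes\chi_g)
\colon U\otimes L^{\otimes g}\to U\otimes B.$$
If $\chi_{n+g}\,\beta=\chi_{n+g}$ for all $\beta\in\PB_{2n+2g}$,
then $u\,\beta=u$ for all $\beta\in\PB_{n+2g}$.
The same holds with both groups replaced by their commutator subgroups.
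\end{lemma}

\begin{proof}
By duality, $u$ is equivalent to the morphism
$$\tilde u=(\ev_U\otimes\id_B)(\id_{U^*}\otimes u)\colon
X_n^*\otimes\cdots\otimes X_1^*\otimes X_1\otimes\cdots\otimes X_n\otimes L^{\otimes g}\to B.$$
The factor $e^\chi_{X_i}$ acts on $U\otimes B$ as follows.
It applies the morphism $X_i\to X_i\otimes B$ of Notation \ref{endomorphisms},
braids the new copy of $B$ past $X_{i+1},\dots,X_n$,
and multiplies it into the last factor.

Apply these factors in the order $i=1,\dots,n$.
Then $\tilde u$ first applies $\chi$ to the adjacent pair $X_1^*\otimes X_1$,
and carries the output to the right.
It next does the same with $X_2^*\otimes X_2$, and so on.
By naturality of the braiding, we may carry each pair to the right before applying $\chi$.
Therefore
$$\tilde u=\chi_{n+g}\,(\iota_{X_n}\otimes\cdots\otimes\iota_{X_1}\otimes\id)\,b$$
for a braid $b$ on $2n+2g$ strands.

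Replacing $u$ by $u\beta$ replaces $b$ by $b\,(\id_{U^*}\otimes\beta)=\beta_1b$,
where $\beta_1=b\,(\id_{U^*}\otimes\beta)\,b^{-1}$.
The braid $\beta_1$ lies in $\PB_{2n+2g}$,
and it lies in the commutator subgroup if $\beta$ does.
In either case it is absorbed by $\chi_{n+g}$.
\end{proof}

\begin{lemma}\label{isotropic}
The modules $N_X$ are local,
and they generate a fusion subcategory $\TT\subset\LL$ with trivial twist.
\end{lemma}

\begin{proof}
Apply Lemma \ref{bending} with $\chi=\phi$, and with $g$ so large that $\phi_g$ is surjective.
The image of $u$ is $N_{X_1}\otimes_B\cdots\otimes_BN_{X_n}$.
The twist of $U\otimes L^{\otimes g}$ is a framed pure braid, so
$$\theta_{U\otimes B}\,u=u\,\theta_{U\otimes L^{\otimes g}}=u.$$
Thus the twist is the identity on this image.
The case $n=1$ shows that $N_X$ is local and has trivial twist.
The case $n=2$ then shows that any two of these modules, equal or not,
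centralize each other in $\LL$.
Hence they generate a symmetric subcategory.
On a symmetric subcategory the twist is multiplicative, so it is trivial.
\end{proof}

\begin{lemma}\label{positive}
The scalar $t=\phi\,\Lambda\in\Hom(\one,B)=\Complex$ is positive.
\end{lemma}

\begin{proof}
Consider the element
$$\Xi=(\id_L\otimes\Sop^{-1})\,\Omega\,(\id_L\otimes\Sop)$$
of $G_2$.
By (\ref{S_identities}), we have $\Xi\,(\id_L\otimes v)=\Delta$.
In particular $\Xi\,v_2=\Delta v=v_2$, so $\Xi\in H_2$.
Lemma \ref{algebra} gives
$$\phi_2\,\Delta=\phi_2\,\Xi\,(\id_L\otimes v)=\phi_2\,(\id_L\otimes v)=\phi.$$
By Notation \ref{endomorphisms}, the composite $e_Xe_X$ equals $e_X^\chi$ for $\chi=\phi_2\Delta$.
So $e_X$ is idempotent.

The trace of $e_X$ in $\CC_B$ is $\phi\,\iota_X\,\coev'_X$.
It is also the dimension $d_{N_X}/d_B$ of the image. Hence
$$t=\frac1D\sum_{X\in\Irr(\CC)}d_X\cdot\frac{d_{N_X}}{d_B}.$$
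All the terms are nonnegative, and $N_{\one}=B$.
\end{proof}

\begin{lemma}\label{scalar}
Let $W\in\TT'\subset\LL$ and $X\in\Irr(\CC)$.
Every module morphism $p\colon F(X)\to W$ satisfies
$$p\,e^\psi_X=t\cdot p.$$
\end{lemma}

\begin{proof}
In this proof, tensor products of morphisms are taken in $\CC_B$.
The definition of $\Sop$ gives $e^\psi_X=D^{-1}\sum_Yd_Ya_Y$, where
$$a_Y=\Big(\id\otimes\big(F(\ev_Y)(\id\otimes e_Y)\big)\Big)
\big(F(\mu_{X,Y^*})\otimes\id\big)\big(\id\otimes F(\coev'_Y)\big).$$
We have $F(\ev_Y)(\id\otimes e_Y)=F(\ev_Y)(e_Y^*\otimes\id)$,
where $e_Y^*$ is the dual endomorphism of $F(Y^*)$.
This endomorphism factors through a morphism $q\colon F(Y^*)\to N_Y^*$.
Since $N_Y^*\in\TT$ and $W\in\TT'$, Lemma \ref{braid_descends} yields
$$(p\otimes q)\,F(\mu_{X,Y^*})=\mu_{W,N_Y^*}\,(p\otimes q)=p\otimes q.$$
So the monodromy can be deleted from the expression of $p\,a_Y$.
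What remains is $p$ times the scalar $\phi\,\iota_Y\,\coev'_Y$.
Summing over $Y$ gives $(\phi\,\Lambda)\cdot p$.
\end{proof}

Let $\PP$ be the modular category attached to $\TT\subset\LL$ by Lemma \ref{tannakian}.
It is Witt equivalent to $\CC$, by Lemma \ref{local_modules}(3).
We now treat the two cases separately.

Suppose $K_g=G_g$.
Then $\Sop\in H_1$, so $\psi=\phi$.
Let $W\in\TT'$ be simple, and choose a surjection $p\colon F(X)\to W$ with $X\in\Irr(\CC)$.
By Lemmas \ref{positive} and \ref{scalar}, we have $p\,e_X\neq0$.
So $W$ is a quotient of $N_X$, and it belongs to $\TT$.
This shows $\TT'=\TT$.
Hence $\PP$ is the category of vector spaces, and $\CC$ is a Drinfeld center.

Suppose $K_g=I_g$.
Let $\beta\in\PB'_8$, acting on $L^{\otimes4}$.
Its mapping class lies in the Torelli group,
so $z\beta\in I_4$ for some scalar $z$, by Lemma \ref{tqft}.
As $\beta$ fixes $v_4$, the scalar $z$ lies in $H_4$.
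Lemma \ref{functional} forces $z=1$.
Thus $\beta\in I_4$, and by normality,
$$\psi_4\,\beta
=\phi_4\left(\Sop^{\otimes4}\,\beta\,(\Sop^{\otimes4})^{-1}\right)\Sop^{\otimes4}
=\phi_4\,\Sop^{\otimes4}=\psi_4.$$
So Lemma \ref{bending} applies to commutator subgroups, with $\chi=\psi$, $n=4$, and $g=0$.

Take simple objects $W_1,\dots,W_4\in\TT'$,
and surjections $p_i\colon F(X_i)\to W_i$ with $X_i\in\Irr(\CC)$. Put
$$p=p_1\otimes_B\cdots\otimes_Bp_4,\qquad
e=e^\psi_{X_1}\otimes_B\cdots\otimes_Be^\psi_{X_4}.$$
For $\gamma\in\PB'_4$, Lemma \ref{bending} says that $e\,F(\gamma)$ and $e$
agree on $X_1\otimes\cdots\otimes X_4$.
Being module morphisms, they are equal.
Moreover, $p\,e=t^4p$ by Lemma \ref{scalar}, and $t\neq0$.
Together with Lemma \ref{braid_descends}, this gives
$$\gamma\,p=p\,F(\gamma)=p.$$
Since $p$ is surjective, $\PB'_4$ acts trivially on $W_1\otimes_B\cdots\otimes_BW_4$.
This property passes through the ribbon functor $\TT'\to\PP$,
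and then to direct summands by naturality.
By Lemma \ref{pointed_criterion}, the category $\PP$ is pointed.

Both statements of Theorem \ref{main_fixed} are now proved.

\section{Averaging}\label{Sec-averaging}

To deduce Theorem \ref{main_phase}, we need to turn nonnegativity into fixed vectors.

\begin{lemma}\label{average}
Let $K$ be a subgroup of $G_g$ such that $\varepsilon^{\otimes g}\,h\,v_g\geq0$ for all $h\in K$.
Then $K$ fixes some vector of $V_g$ not orthogonal to $v_g$.
\end{lemma}

\begin{proof}
Let $\overline K$ be the closure of the image of $K$ in the unitary group of $V_g$,
with its Haar probability measure.
The projection of $v_g$ to the fixed subspace is
$$x=\int_{\overline K}h\,v_g\,\mathrm{d}h.$$
The function $h\mapsto\varepsilon^{\otimes g}\,h\,v_g$ is continuous and nonnegative on $\overline K$,
and it equals $1$ at the identity.
Hence $\varepsilon^{\otimes g}x>0$.
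So $x\neq0$, and $\langle x,v_g\rangle=\|x\|^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_phase}]
Put $\CC=\CC_1\boxtimes\CC_2^{\mathrm{rev}}$.
By Lemma \ref{rt_property}, the categories $\CC_1$ and $\CC_2$ are in phase on $M$
exactly when $\tau_\CC(M)\geq0$.

Suppose that this holds for all $M$.
Choose $N>0$ with $\theta_X^N=1$ for all $X\in\Irr(\CC)$.
By (\ref{surgery}), surgery on the $N$--framed unknot gives the invariant $\kappa^{-1}D$.
Hence $\kappa=1$.
By Lemma \ref{tqft}(4), the group $G_g$ satisfies the assumption of Lemma \ref{average} for every $g$.
So $\CC$ is a Drinfeld center, by Theorem \ref{main_fixed}(1).

Suppose instead that $\tau_\CC(M)\geq0$ for all integral homology spheres.
Then $I_g$ satisfies the assumption of Lemma \ref{average} for every $g$,
again by Lemma \ref{tqft}(4).
So $\CC$ is Witt equivalent to a pointed category, by Theorem \ref{main_fixed}(2).
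\end{proof}

\begin{corollary}\label{dense}
Let $\CC$ be a unitary modular category whose Witt class has infinite order.
Then the numbers $\tau_\CC(M)/|\tau_\CC(M)|$ are dense in the unit circle,
as $M$ ranges over the integral homology spheres with $\tau_\CC(M)\neq0$.
\end{corollary}

\begin{proof}
By Lemma \ref{rt_property}, these numbers form a subgroup of the circle.
If it is not dense, it has finite order $k$.
Then $\CC^{\boxtimes k}$ has nonnegative invariants on all integral homology spheres.
By Theorem \ref{main_phase}(2), it is Witt equivalent to a pointed category.
Pointed classes have finite order \cite[Section 5]{DMNO}, which is a contradiction.
\end{proof}

\section{Examples}\label{Sec-examples}

The following examples mark the limits of Theorem \ref{main_phase}.

\begin{example}[A Drinfeld center with a nonreal invariant]
Let $\CC$ be the pointed modular category on $\Integral/9\Integral$
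with twists $\theta_x=e^{2\pi\sqrt{-1}\,x^2/9}$.
The multiples of $3$ span a subcategory $\TT=\TT'$ with trivial twist,
so $\CC$ is a Drinfeld center by Lemma \ref{tannakian}.
Here $D=3$ and $\kappa=1$.
Surgery on the $3$--framed unknot has the invariant
$$\frac13\sum_{x\in\Integral/9\Integral}e^{2\pi\sqrt{-1}\,x^2/3}=\sqrt{-3}.$$
So Witt equivalent categories need not be in phase.
\end{example}

\begin{example}[Pointed factors]
For a pointed unitary modular category,
the expression (\ref{surgery}) depends only on the linking matrix.
For an integral homology sphere, this matrix is unimodular.
After stabilization, it is congruent to a diagonal matrix with entries $\pm1$,
so the invariant equals $1$.
Thus integral homology spheres do not detect any pointed Witt class.
\end{example}

\begin{example}[Lens spaces and periodic mapping tori]
Let $\mathcal F$ be a unitary Fibonacci category.
Its Deligne powers contain no nontrivial connected \'etale algebras \cite{BD},
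so none of them is a Drinfeld center.
We show that some power $\mathcal F^{\boxtimes k}$ has nonnegative invariants
on all lens spaces and on all mapping tori of periodic orientation-preserving
surface automorphisms.

Let $S$ be the normalized $S$--matrix of $\mathcal F$, which is real.
Let $\Theta$ be the diagonal matrix of twists, which has order $5$.
For a cube root $\zeta$ of $\kappa$, the matrices $S$ and $\zeta^{-1}\Theta$
define a representation $\rho$ of $\mathrm{SL}(2,\Integral)$.
Its kernel is a congruence subgroup, and projectively it factors through
$\mathrm{SL}(2,\Integral/5\Integral)$.
By Galois symmetry, matrices that are diagonal modulo the level of $\rho$
act as signed permutation matrices. See \cite{DLN} for these facts.
Choose a multiple $k$ of $10$ such that $\zeta$ and all scalars in the image of $\rho$
are $k$--th roots of unity.

Let $A\in\mathrm{SL}(2,\Integral)$ have first column $(b,a)^{\mathrm T}$.
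The Bruhat decomposition modulo $5$ gives
\begin{equation}\label{bruhat}
\rho(A)=z\cdot\Theta^{s}\,Q\,\Theta^{s'},
\end{equation}
where $z^k=1$, where $s,s'$ are integers, and where $Q$ is a real matrix.
If $5\nmid a$, we can take $s\equiv b/a\bmod5$.
If $5\mid a$, we can take $Q$ to be a signed permutation matrix.
The invariant of a lens space is $D\cdot\rho(A)_{\one,\one}$ for some $A$,
up to a power of $\zeta$.
By (\ref{bruhat}), its $k$--th power is nonnegative.

A periodic mapping torus $M$ is Seifert fibered over an orientable base of some genus $g$,
with Seifert invariants $(a_1,b_1),\dots,(a_n,b_n)$ satisfying $\sum_jb_j/a_j=0$.
Up to a power of $\zeta$, Hansen's formula \cite{Hansen} expresses $\tau_{\mathcal F}(M)$ as
$$D\sum_{X\in\Irr(\mathcal F)}S_{\one,X}^{\,2-2g-n}\prod_{j=1}^n\rho(A_j)_{X,\one}.$$
Here $A_j$ has first column $(\pm b_j,a_j)^{\mathrm T}$, with a sign independent of $j$.
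If no $a_j$ is divisible by $5$,
the powers of $\theta_X$ from (\ref{bruhat}) cancel in the product,
because $\sum_jb_j/a_j=0$.
Otherwise, at most one $X$ contributes to the sum.
(Liu uses the corresponding two simplifications for $\mathrm{SU}(2)$ in \cite[Section 4]{Liu}.)
In both cases, $\tau_{\mathcal F}(M)$ is a real multiple of a $k$--th root of unity.
Since $k$ is even,
$$\tau_{\mathcal F^{\boxtimes k}}(M)=\tau_{\mathcal F}(M)^k\geq0.$$
\end{example}

\appendix

\section{Simple commutative algebras}\label{Sec-simple}

This appendix supplies the finiteness statement used in Lemma \ref{algebra}.
The argument compares factorial growth with exponential growth.
That idea goes back to Deligne for symmetric categories \cite{Deligne},
and Etingof and Penneys use it for braided categories \cite{EP}.

We work with arbitrary direct sums of simple objects of a unitary modular category $\CC$.
An ideal of a commutative algebra $B$ is a subobject $J$ with $m(J\otimes B)\subset J$.
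By commutativity, it is automatically two-sided.
We call $B$ \emph{simple} if it is nonzero and has no nonzero proper ideals.

\begin{theorem}\label{nullstellensatz}
Let $B$ be a simple commutative algebra
that is a direct sum of at most countably many simple objects of $\CC$.
Then $\Hom(\one,B)=\Complex$, the object $B$ has finite length,
and the pairing $B\otimes B\to B\to\one$ is nondegenerate.
\end{theorem}

\begin{proof}
For an object $X$ of $\CC$, and for $f\colon X\to B$ and $f'\colon X^*\to B$, put
$$(f,f')=m\,(f\otimes f')\,\coev_X\in\Hom(\one,B).$$
If $f\neq0$, the image of $m\,(f\otimes\id_B)\colon X\otimes B\to B$ is a nonzero ideal,
so it is all of $B$.
By semisimplicity, the unit of $B$ lifts to a morphism $\one\to X\otimes B$.
By duality, this lift has the form $(\id_X\otimes f')\,\coev_X$.
So for every nonzero $f$, there is some $f'$ with $(f,f')=1$.

Taking $X=\one$, we see that $\Hom(\one,B)$ is a field.
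It has at most countable dimension over $\Complex$, so it equals $\Complex$.

Now let $X$ be simple, and let $f_1,\dots,f_n\in\Hom(X,B)$ be linearly independent.
The pairing above is scalar valued and has no left kernel.
So there are $f'_1,\dots,f'_n\in\Hom(X^*,B)$ with $(f_i,f'_j)=\delta_{ij}$.
Let $m_n\colon B^{\otimes n}\to B$ be the multiplication.
For each permutation $\sigma$ of $\{1,\dots,n\}$, put
$$f_\sigma=m_n\left(f_{\sigma(1)}\otimes\cdots\otimes f_{\sigma(n)}\right),\qquad
f'_\sigma=m_n\left(f'_{\sigma(n)}\otimes\cdots\otimes f'_{\sigma(1)}\right).$$
Evaluating the nested coevaluations from the innermost one outward gives
$$(f_\sigma,f'_\pi)=\prod_{i=1}^n\left(f_{\sigma(i)},f'_{\pi(i)}\right)=\delta_{\sigma\pi}.$$
Hence the $n!$ morphisms $f_\sigma\colon X^{\otimes n}\to B$ are linearly independent.

Since $B$ is commutative, each $f_\sigma$ is the composite of $f_{\id}$
with a braid acting on $X^{\otimes n}$. Therefore
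$$n!\leq\dim\End(X^{\otimes n})\leq d_X^{2n}.$$
This bounds $n$, so $\Hom(X,B)$ is finite-dimensional.
As $\CC$ has finitely many simple objects, $B$ has finite length.

Finally, the pairing between $\Hom(X,B)$ and $\Hom(X^*,B)$ has no left kernel,
and the same is true with $X$ replaced by $X^*$.
So the two spaces have equal dimension, and the pairing is perfect.
This holds for every simple $X$, which is the asserted nondegeneracy.
\end{proof}

\end{document}
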